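# On multiplicative relations among the terms of linear recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** For coprime polynomials $f,g$ in any number of variables, we bound the greatest common divisor of $f(x)^a$ and $g(x)^b$ at $S$-unit points $x$, uniformly in the exponents $a,b$. The case $a=b=1$ is a theorem of Levin. We deduce that the multiplicatively dependent tuples of terms of simple non-degenerate linear recurrences are accounted for by finitely many identities. The exponents in the relations are unrestricted, and no dominant root is needed.

**Introduction.** Every large Fibonacci number has a prime factor dividing no earlier one, so large Fibonacci numbers are multiplicatively independent. For a general linear recurrence $u(n)$ no such theorem on primitive divisors is known. One may still ask whether, for given $s$, the equation
$$u(n_1)^{k_1}\cdots u(n_s)^{k_s}=1,\qquad k_1\cdots k_s\neq0, \tag{1}$$
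holds for only finitely many tuples of distinct indices. Here the integers $k_i$ are also unknowns.

Finiteness has been proved for particular sequences, and for binary recurrences with prescribed exponents (see Luca and Ziegler [LZ]). Bérczes, Hajdu, Ostafe and Shparlinski [BHOS] took up the general case, for simple non-degenerate recurrences of order $d$. They showed that an interval of $N$ indices yields at most $N^{s-s/(4d-3)+o(1)}$ minimally dependent $s$-tuples. They obtained finiteness for $s=2$, assuming a dominant root. In a related direction, Bilu and Luca [BL] studied sums of two elements of finitely generated groups, classifying the dependent pairs and, under the $abc$ conjecture, the dependent triples.

A relation (1) forces the terms to share many factors, which suggests using bounds for greatest common divisors. Such bounds were derived from the Subspace Theorem by Bugeaud, Corvaja and Zannier [BCZ], by Corvaja and Zannier [CZ], and for any number of variables by Levin [L]. Grieve and Wang [GW] allowed slowly moving coefficients. The typical conclusion is $\gcd(u(n),u(m))\le e^{\epsilon n}$ for $m<n$. However, this says nothing when $m/n$ is very small, whereas a high power of $u(m)$ might still account for much of $u(n)$.

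We remove this obstacle by proving a bound for powers which is uniform in the exponents (Theorem 1). It leads to a description of the relations among values of rational functions at $S$-unit points (Theorem 2), and then to the results on (1). Since the degrees involved are unbounded, we do not apply the Subspace Theorem in a fixed dimension. We construct an auxiliary polynomial by the method of Faltings and Wüstholz [FW], with degree in each variable inversely proportional to the height of the corresponding coordinate.

We first fix some notation. Let $K$ be a number field. Its absolute values are normalized so that the product formula holds and $h(\xi)=\sum_v\log^+|\xi|_v$ is the absolute logarithmic height. The height of a finite family $(\xi_j)$, such as the coefficients of a polynomial, is $\sum_v\log^+\max_j|\xi_j|_v$.

Let $\Gamma\subset(K^*)^r$ be a finitely generated group. Let $S$ be a finite set of places, containing the infinite ones, such that the points of $\Gamma$ have $S$-unit coordinates. For $\xi,\xi'\in K^*$ put
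$$\lambda_v(\xi)=\max(0,-\log|\xi|_v),\qquad \operatorname{lgcd}_S(\xi,\xi')=\sum_{v\notin S}\min(\lambda_v(\xi),\lambda_v(\xi')).$$
For a nonzero Laurent polynomial $f=\sum c_eX^e$, let $h_f(x)$ be the height of the projective point $(x^e)_{c_e\ne0}$. A *monomial* may carry a nonzero constant factor. A *coset* is a translate of a proper algebraic subgroup of $\mathbf G_m^r$.

**Theorem 1.** *Let $f,g\in K[X_1^{\pm1},\dots,X_r^{\pm1}]$ be nonzero and coprime, neither being a monomial, and let $\epsilon>0$. There is a finite union $Z$ of cosets such that, for $x\in\Gamma\setminus Z$, we have $f(x)g(x)\neq0$ and*
$$\operatorname{lgcd}_S\big(f(x)^a,g(x)^b\big)\le\epsilon\max\big(a\,h_f(x),\,b\,h_g(x)\big)$$
*for all positive integers $a,b$.*

**Theorem 2.** *Let $\varphi_1,\dots,\varphi_s\in K(X_1,\dots,X_r)^*$ and let $\Delta\subset K^*$ be a finitely generated group. There is a finite union $Z$ of cosets with the following property. For $x\in\Gamma\setminus Z$ the values $\varphi_i(x)$ are defined and nonzero, and if $\prod\varphi_i(x)^{k_i}\in\Delta$ for integers $k_i$, then the function $\prod\varphi_i^{k_i}$ is a monomial.*

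**Remarks.** (i) For fixed $a,b$, Theorem 1 follows from [L]. What is new is that $Z$ does not depend on $a,b$. This matters when $h_f(x)/h_g(x)$ is large and $b/a$ is of comparable size.

(ii) The maximum cannot be replaced by the minimum, because $2^m-1$ divides $2^n-1$ whenever $m\mid n$.

(iii) Theorem 2 is a case of the Zilber–Pink conjecture, for the graph of $(\varphi_1,\dots,\varphi_s)$. It follows from work of Maurin [M] when this graph is not covered by anomalous subvarieties. That hypothesis fails as soon as a non-monomial $\varphi_i$ omits one of the variables, as happens in the application to (1).

By a *power sum* we shall mean a function
$$u(n)=c_1\alpha_1^n+\dots+c_d\alpha_d^n,\qquad d\ge2,$$
where the $c_j,\alpha_j$ are nonzero algebraic numbers and no ratio $\alpha_i/\alpha_j$ with $i\neq j$ is a root of unity. These are the simple non-degenerate recurrences of order at least $2$.

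Given power sums $u_1,\dots,u_s$, a *family* is a subset of $\mathbf Z^s$ of the following shape. Some coordinates are fixed, and the others are divided into classes $J$ with $|J|\geq2$. On each class we have $n_i=a_it_J+b_i$, where $t_J$ runs through $\mathbf Z$ and $a_i>0$, $b_i$ are fixed integers. Moreover, each class carries an identity
$$\prod_{i\in J}u_i(a_it+b_i)^{k_i}=c\,\alpha^t$$
with nonzero integers $k_i$ and nonzero constants $c,\alpha$.

**Theorem 3.** *Let $u_1,\dots,u_s$ be power sums and let $\Delta\subset\overline{\mathbf Q}^*$ be a finitely generated group. Consider the points $(n_1,\dots,n_s)\in\mathbf N^s$ such that the $u_i(n_i)$ are nonzero and $\prod u_i(n_i)^{k_i}\in\Delta$ for some nonzero integers $k_i$. These points lie in finitely many families.*

For a single sequence the identities can usually be excluded, and this answers the question about (1).

**Corollary 1.** *Let $u$ be a power sum whose ratios $\alpha_i/\alpha_j$ generate a torsion-free group, and fix $s$ and $\Delta$. Only finitely many tuples of distinct indices $n_i\in\mathbf N$ satisfy $\prod_{i=1}^s u(n_i)^{k_i}\in\Delta$ with nonzero integers $k_i$. In particular, any $s$ terms with distinct and sufficiently large indices are multiplicatively independent modulo $\Delta$.*

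An example is the Tribonacci sequence read backwards, which satisfies $u(n+3)=u(n)-u(n+1)-u(n+2)$ and has no dominant root at any place. Without the condition on torsion we still get the following improvement of [BHOS].

**Corollary 2.** *Let $u$ be any power sum, and let $n_1,\dots,n_s$ range over $N$ consecutive natural numbers. The values $u(n_i)$ are multiplicatively dependent for $O(N^{s-1})$ tuples, and minimally so for $O(N^{\lfloor s/2\rfloor})$ tuples. The implied constants depend only on $u$ and $s$.*

For $s\ge2$ the tuples with $n_1=n_2$ show that the first bound has the right order.

**Proofs.** We rely on two known results. The first is a consequence of the Subspace Theorem, due to Evertse [E1] and to van der Poorten and Schlickewei [PS].

**Theorem on sums of $S$-units.** *Given $K,S$, an integer $p\ge0$ and $\epsilon>0$, there is $c>0$ such that*
$$\prod_{v\in S}\big|z_0\cdots z_p\,(z_0+\dots+z_p)\big|_v\ \ge\ c\Big(\prod_{v\in S}\max_i|z_i|_v\Big)^{1-\epsilon}$$
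*for all $S$-integers $z_0,\dots,z_p$ with no vanishing nonempty subsum.*

The second is Faltings' Product Theorem [F], for which we use the Corollary in [E2, §1]. That result places a point of large index on a proper product subvariety of bounded degree and controlled height. Projecting a proper factor, together with its conjugates, onto a hypersurface gives the following form. We write $P_\sigma=\partial^\sigma P/\sigma!$.

**Product Theorem.** *Fix $M\ge2$ blocks of variables and $\tau>0$. There is $c$ with the following property. Let $d_1,\dots,d_M$ be positive integers with $d_\ell\ge c\,d_{\ell+1}$. Let $P\neq0$ be a polynomial over $K$ of degree at most $d_\ell$ in the $\ell$-th block. Let $y=(y_1,\dots,y_M)$ be a $K$-rational point such that $P_\sigma(y)=0$ whenever $\sum_\ell|\sigma_\ell|/d_\ell<\tau$. Then some $y_\ell$ is a zero of a nonzero polynomial $Q$ over $K$ with*
$$\deg Q\le c,\qquad d_\ell\,h(Q)\le c\,(d_1+h(P)).$$

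We begin with two standard consequences of the first result.

**Lemma 1.** *Let $x$ have $S$-unit coordinates, and suppose that $Q(x)=0$, where $Q=\sum_{e\in E}q_eX^e$, $E\ne\emptyset$ and $q_e\in K^*$. Then $h(x^{e-e'})\ll1+h(Q)$ for two distinct $e,e'\in E$. The implied constant depends only on $K$, $S$ and $|E|$.*

*Proof.* On multiplying $Q$ by a common denominator, we may assume that the $q_e$ are algebraic integers. Take a minimal vanishing subsum of $\sum q_ex^e$. Apply the theorem, with $\epsilon=1/2$, to all its terms but one. The left side is at most $\exp O(h(Q))$. So the projective point formed by the terms of the subsum has height $O(1+h(Q))$, which gives the assertion. ∎

Call a sequence in $\Gamma$ *generic* if each coset contains only finitely many of its terms. Along such a sequence $h(x^e)\to\infty$ for every $e\neq0$, by Northcott's theorem. Only countably many cosets meet $\Gamma$. Hence a subset of $\Gamma$ which is not covered by finitely many cosets contains a generic sequence.

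From now on we suppress the index of a sequence. Asymptotic notation refers to this index, and we discard finitely many terms without mention.

**Lemma 2.** *Let $f\neq0$ be a Laurent polynomial over $K$. Along a generic sequence we have $f(x)\neq0$. If $f$ is not a monomial, then also*
$$\sum_{v\notin S}\lambda_v(f(x))\ge(1-o(1))\,h_f(x).$$

*Proof.* We may assume that $f$ has integral coefficients. By Lemma 1, no nonempty subsum of $f(x)$ vanishes. So for each $\epsilon>0$ the theorem gives $\sum_{v\in S}\log|f(x)|_v\ge(1-\epsilon)h_f(x)-O(1)$. The product formula concludes the argument. ∎

Let $H$ be a sequence of real numbers tending to infinity. We say that a sequence of points $y$ with $S$-unit coordinates is *pure of scale $H$* if $h(y^e)\asymp H$ for each fixed $e\ne0$. By Lemma 1, in this case
$$Q(y)\neq0\quad\text{for any sequence of polynomials } Q\neq0 \text{ over } K \text{ with } \deg Q=O(1),\ h(Q)=o(H). \tag{2}$$
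The next lemma is the main step.

**Lemma 3.** *Let $y,y'$ be pure of scales $H,H'$. Let $F,G$ be sequences of nonzero polynomials over $K$, of bounded degrees, with $h(F)=o(H)$ and $h(G)=o(H')$. Assume one of the following:*

(a) *$y=y'$, $H=H'$, and $F,G$ are coprime;*

(b) *$H/H'\to\infty$.*

*Then*
$$\Phi:=\sum_{v\notin S}\min\Big(\frac{\lambda_v(F(y))}{H},\frac{\lambda_v(G(y'))}{H'}\Big)\longrightarrow0 .$$

*Proof.* By (2), $\Phi$ is well defined. Suppose that $\Phi\ge\epsilon>0$ along a subsequence, and keep only this subsequence.

In case (a) we use one block of variables, of scale $H$. In case (b) we use two disjoint blocks, of scales $H$ and $H'$. In both cases $F,G$ are coprime, and each involves a single block. Let $\nu$ be the total number of variables. Choose $C\ge1$ such that $\deg F,\deg G\le C$, and such that the height of each coordinate of $y,y'$ is at most $C$ times its scale.

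Fix $\theta>0$ so small that, with $\eta=(3C\nu\theta)^2$,
$$\eta\le\tfrac14,\qquad 3|S|C\nu\,\eta<\theta\epsilon. \tag{3}$$
This is possible because $\eta$ is quadratic in $\theta$. Then fix an integer $m\ge2|S|/\eta^2$.

We select $m$ terms of our sequence, each much later than the preceding one, and give them disjoint sets of variables. Doing this repeatedly, we obtain a sequence of $m$-tuples. Each has $M=m$ or $M=2m$ blocks, which we order by increasing scale. They form a point $\mathbf y=(y_1,\dots,y_M)$, where $y_\ell$ is pure of scale $H_\ell$ and
$$H_1\to\infty,\qquad H_{\ell+1}/H_\ell\to\infty .$$
Put $\delta=H_M^2$ and $R=C\nu\delta$. All limits now refer to this new sequence, with $\theta$ and $m$ fixed.

*A subspace of small codimension.* Consider the $i$-th of the $m$ selected terms; we drop the index $i$ from its data for the moment. For each of its variables put $D_j=\lfloor\delta/H_{(j)}\rfloor$, where $H_{(j)}$ is the scale of the $j$-th variable. Let $\mathcal P_i$ be the space of polynomials over $K$ of degree $<D_j$ in the $j$-th variable, for every $j$. Put
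$$A=2\lfloor\theta\delta/H\rfloor,\qquad B=2\lfloor\theta\delta/H'\rfloor.$$
Let $V_i$ be the span of the elements of $\mathcal P_i$ which are divisible by $F^A$ or by $G^B$. (Spaces of this kind, with $A=B=1$, are the basis of [L].)

Set $\xi_j=A\deg_jF/D_j$ and $\xi'_j=B\deg_jG/D_j$. These numbers lie in $[0,3C\theta]\subset[0,1/2]$. Write $\pi(\xi)=\prod_j(1-\xi_j)$. Since $F,G$ are coprime,
$$1-\frac{\dim V_i}{\dim\mathcal P_i}=\pi(0)-\pi(\xi)-\pi(\xi')+\pi(\xi+\xi')\le\Big(\sum_j\xi_j\Big)\Big(\sum_j\xi'_j\Big)\le\eta. \tag{4}$$
Here we used that the second derivatives of $\pi$ are bounded by $1$ on the unit cube.

*Weights.* Fix $v\in S$. Let $\mu_{i,v}$ be the mean of $\log|\mathbf y^e|_v$ over the monomials $Y^e$ of $\mathcal P_i$. By the product formula,
$$\sum_{v\in S}\mu_{i,v}=0. \tag{5}$$
Give $Y^e$ the weight $\log|\mathbf y^e|_v-\mu_{i,v}$. These weights have sum zero and absolute value at most $R$.

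Order the monomials by increasing weight, breaking ties arbitrarily, and choose a basis of $V_i$ with distinct leading monomials. By (4), at most a proportion $\eta$ of the monomials fail to occur as leading monomials. Hence the mean weight of the leading monomials is at most $\eta R/(1-\eta)\le2\eta R$.

Now regard $V=V_1\otimes\dots\otimes V_m$ as a space of polynomials in all the blocks. The products of the chosen basis elements form a basis of $V$. For a random such product, the sum of the $m$ leading weights has mean at most $2m\eta R$ and variance at most $mR^2$. By Chebyshev's inequality, it exceeds $3m\eta R$ with probability at most $1/(m\eta^2)\le1/(2|S|)$.

Let $W\subset V$ consist of the polynomials all of whose monomials $Y^e$ satisfy
$$\log|\mathbf y^e|_v\le\sum_{i=1}^m\mu_{i,v}+3m\eta R\qquad\text{for all }v\in S. \tag{6}$$
We have just seen that each $v\in S$ imposes codimension at most $\dim V/(2|S|)$. Therefore $\dim W\ge\frac12\dim V$.

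*The auxiliary polynomial.* The space $V$ also has a basis made of polynomials of the form
$$Y^e\prod_{i=1}^mE_i,\qquad E_i\in\{F_i^{A_i},G_i^{B_i}\}. \tag{7}$$
The family of all their coefficients has height
$$\ll\sum_i\big(A_i(1+h(F_i))+B_i(1+h(G_i))\big)=o(\delta).$$
In this basis, $W$ is defined by at most $\frac12\dim V$ independent linear equations, whose coefficients belong to that family. Also $\log\dim V=O(\log\delta)$. By Siegel's lemma over $K$ [BG, §2.9], there is a nonzero $P\in W$ whose coordinate vector $(p_k)$ has height $o(\delta)$. In particular $h(P)=o(\delta)$.

*Vanishing at $\mathbf y$.* Let $\sigma$ satisfy $|\sigma_\ell|\le\theta\delta/H_\ell$ for every $\ell$. Suppose that $\omega:=\mathbf y^\sigma P_\sigma(\mathbf y)$ is not zero.

The number $\omega$ is obtained from $P(\mathbf y)$ by multiplying the term in $\mathbf y^e$ by $\binom e\sigma$. These binomial coefficients are at most $\exp O(\delta/H_1)=\exp o(\delta)$. So (5) and (6) give
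$$\sum_{v\in S}\log|\omega|_v\le3|S|m\eta R+o(\delta). \tag{8}$$

Next let $v\notin S$, and write $\|F\|_v$ for the maximum of $1$ and the $v$-adic absolute values of the coefficients of $F$. In the expansion of $F(y+z)^A$ in powers of $z$, every term of degree at most $A/2$ contains the factor $F(y)$ at least $A/2$ times. Its coefficient therefore has absolute value at most
$$\|F\|_v^A\exp\big(-\tfrac A2\lambda_v(F(y))\big).$$
The same holds for $G^B$. Applying this to the polynomials (7), we find
$$\log|\omega|_v\le\log^+\max_k|p_k|_v+\sum_i\log\big(\|F_i\|_v^{A_i}\|G_i\|_v^{B_i}\big)-\sum_i\min\Big(\tfrac{A_i}2\lambda_v(F_i(\mathbf y)),\tfrac{B_i}2\lambda_v(G_i(\mathbf y))\Big).$$
We sum over $v\notin S$ and use that $\Phi\ge\epsilon$ for each of the $m$ selected terms. This gives
$$\sum_{v\notin S}\log|\omega|_v\le-m\theta\epsilon\delta+o(\delta). \tag{9}$$
The error terms in (8) and (9) are uniform in $\sigma$. In view of (3), these two inequalities contradict the product formula. Hence $P_\sigma(\mathbf y)=0$ for all the $\sigma$ considered.

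*Conclusion.* The degree of $P$ in the $\ell$-th block is at most $d_\ell=\lceil\nu\delta/H_\ell\rceil$, and $d_\ell/d_{\ell+1}\to\infty$. So the Product Theorem applies with $\tau=\theta/(2\nu)$. Since $d_1+h(P)=o(\delta)$, some $y_\ell$ is a zero of a nonzero polynomial of bounded degree and of height $o(H_\ell)$. On a subsequence $\ell$ is constant, and this contradicts (2). ∎

*Proof of Theorem 1.* If the theorem fails, there is a generic sequence of points $x$ violating its conclusion. By Lemma 2 we have $f(x)g(x)\ne0$. We shall show that, along a subsequence,
$$\sum_{v\notin S}\min\Big(\frac{\lambda_v(f(x))}{h_f(x)},\frac{\lambda_v(g(x))}{h_g(x)}\Big)\longrightarrow0. \tag{10}$$
This gives a contradiction, because for all $a,b$ the number $\operatorname{lgcd}_S(f(x)^a,g(x)^b)$ is at most $\max(ah_f(x),bh_g(x))$ times the sum in (10).

By a diagonal argument, we may assume that $h(x^e)/h(x^{e'})$ has a limit in $[0,\infty]$ for all nonzero $e,e'\in\mathbf Z^r$. Multiplying $f$ or $g$ by some $X^e$ does not affect (10), so we may assume that both have nonzero constant terms. Then $H:=h_f(x)$ has the same order of magnitude as the largest $h(x^e)$, where $e$ runs through the exponents of $f$.

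Consider the groups
$$L=\{e:h(x^e)=O(H)\},\qquad L_0=\{e:h(x^e)=o(H)\}.$$
The exponents of $f$ lie in $L$, and $L/L_0$ is nonzero and torsion-free. Extend a basis of $L_0$ to a basis of $L$. Let $z$ be the tuple of the $x^e$ with $e$ in the basis of $L_0$, and let $y$ be the tuple given by the remaining basis vectors. Then $h(z)=o(H)$, and $y$ is pure of scale $H$.

In the corresponding variables $T,Y$, and up to a factor $X^e$, we may write $f=f^*(T,Y)$, where $f^*$ is a polynomial divisible by no variable. Put $F(Y)=f^*(z,Y)$. This polynomial is nonzero by Lemma 2, has bounded degree, and has height $o(H)$. Moreover $F(y)/f(x)$ is an $S$-unit. The same construction for $g$ gives $H'$, $y'$, $g^*$ and $G$.

If $H/H'$ tends to $0$ or to $\infty$, then (10) follows from case (b) of Lemma 3, after exchanging $f,g$ if necessary.

Otherwise $H\asymp H'$. The groups $L,L_0$ are then the same for $f$ and $g$, so we may take $y'=y$ and replace $H'$ by $H$. The polynomials $f^*,g^*$ are coprime. Hence, for each variable $Y_j$, their ideal contains a nonzero polynomial $R_j(T,Y)$ not involving $Y_j$. By Lemma 2, $R_j(z,Y)\ne0$. So no common factor of $F,G$ involves $Y_j$. Thus $F,G$ are coprime, and (10) follows from case (a) of Lemma 3. ∎

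*Proof of Theorem 2.* Write each $\varphi_i$ as a monomial times a product of integer powers of $f_1,\dots,f_l$, where the $f_j$ are pairwise coprime irreducible Laurent polynomials. Enlarge $S$ so that the $f_j$ have $S$-integral coefficients, and so that the elements of $\Delta$ and the coefficients of these monomials are $S$-units.

If the theorem fails, there is a generic sequence of counterexamples $x$. By Lemma 2 the values $f_j(x)$ are nonzero. So for each $x$ there are integers $\kappa_j$, not all zero, such that $\prod f_j(x)^{\kappa_j}$ is an $S$-unit. This means that $\sum_j\kappa_j\lambda_v(f_j(x))=0$ for every $v\notin S$.

On passing to a subsequence and renumbering, we may assume that $|\kappa_j|h_{f_j}(x)$ is largest for $j=1$. For $v\notin S$ the relation implies
$$|\kappa_1|\lambda_v(f_1(x))\le\sum_{j>1}\min\big(|\kappa_1|\lambda_v(f_1(x)),\,|\kappa_j|\lambda_v(f_j(x))\big).$$
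Sum over $v\notin S$ and divide by $|\kappa_1|h_{f_1}(x)$. By Lemma 2 the left side becomes at least $1-o(1)$. By Theorem 1 the right side becomes $o(1)$, however the $\kappa_j$ vary with $x$. This is a contradiction. ∎

*Proof of Theorem 3.* Choose $q\ge1$ such that the $q$-th powers of the ratios of the roots of each $u_i$ together generate a torsion-free group. We split each $n_i$ into residue classes modulo $q$, replacing $u_i(n)$ by the power sums $u_i(qn+b)$. This reduces us to the case $q=1$. Then
$$u_i(n)=\alpha_i^n\,U_i(\gamma^n),$$
where $\gamma=(\gamma_1,\dots,\gamma_r)$ has multiplicatively independent coordinates and the Laurent polynomials $U_i$ are not monomials. We enlarge $\Delta$ so that it contains the $\alpha_i$, and choose a number field $K$ containing all the data.

Let $\Sigma$ be the set of points in the statement. Finite unions of affine subspaces of $\mathbf Q^s$ satisfy the descending chain condition. Hence $\Sigma$ is covered by finitely many affine subspaces $\Lambda$, each such that $\Sigma\cap\Lambda$ is not covered by finitely many proper affine subspaces of $\Lambda$. It suffices to show that each $\Lambda\cap\mathbf Z^s$ lies in a family. A single point is a family, so let $p=\dim\Lambda\geq1$.

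Parametrize $\Lambda\cap\mathbf Z^s$ by $n_i=\mathbf a_i\cdot\mathbf t+b_i$, where $\mathbf t\in\mathbf Z^p$. Let $X_1,\dots,X_p$ now denote $r$-tuples of variables, and put
$$\varphi_i=U_i\big(\gamma^{b_i}X_1^{a_{i1}}\cdots X_p^{a_{ip}}\big),\qquad \Gamma=\{(\gamma^{t_1},\dots,\gamma^{t_p}):\mathbf t\in\mathbf Z^p\}.$$
The $\varphi_i$ are nonzero, since $\Lambda$ meets $\Sigma$. By the independence of the $\gamma_j$, each coset of $\mathbf G_m^{rp}$ confines $\mathbf t$ to a proper affine subspace. So some point of $\Sigma\cap\Lambda$ avoids the exceptional set of Theorem 2. Its exponents $k_i$, which are all nonzero, make $\prod\varphi_i^{k_i}$ a monomial.

The coordinates with $\mathbf a_i=0$ are constant on $\Lambda$. Divide the other indices into classes $J$, putting $i,j$ together when $\mathbf a_i,\mathbf a_j$ are proportional. The factor of proportionality is positive. Otherwise $\mathbf a_i\cdot\mathbf t$ would take finitely many values on $\Lambda\cap\mathbf N^s$, contrary to the choice of $\Lambda$.

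The differences of the exponents of any factor of $\varphi_i$ lie in $\mathbf a_i\otimes\mathbf Q^r$, as one sees from Newton polytopes. Hence functions $\varphi_i$ from different classes are coprime, and $\prod_{i\in J}\varphi_i^{k_i}$ is a monomial for each $J$.

For $i\in J$ write $\mathbf a_i=a_i\mathbf w$, with $\mathbf w$ primitive and $a_i>0$. Put $X=\prod_jX_j^{w_j}$ and $t_J=\mathbf w\cdot\mathbf t$. Then $n_i=a_it_J+b_i$, and
$$\prod_{i\in J}U_i(\gamma^{b_i}X^{a_i})^{k_i}\quad\text{is a monomial}. \tag{11}$$
No single factor is a monomial, so $|J|\ge2$. Setting $X=\gamma^t$ gives the required identity. ∎

For Corollary 1 we need to rule out (11) when all the $U_i$ are equal.

**Lemma 4.** *Let $U\neq0$ be a Laurent polynomial over $\overline{\mathbf Q}$ which is not a monomial, and let $\gamma$ have multiplicatively independent algebraic coordinates. Let $(a_i,b_i)$ be a finite nonempty list of distinct pairs of integers with $a_i>0$, and let the $k_i$ be nonzero integers. Then $\prod U(\gamma^{b_i}X^{a_i})^{k_i}$ is not a monomial.*

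*Proof.* Suppose the contrary. Choose a linear form whose minimum on the Newton polytope of $U$ is attained exactly along an edge. (This edge is the whole polytope if the polytope is a segment.) Let $e$ be a primitive vector parallel to the edge, and put $z=X^e$ and $\beta=\gamma^e$. Then $\beta$ is not a root of unity. Taking initial forms with respect to the linear form, we find that
$$\prod E(\beta^{b_i}z^{a_i})^{k_i}$$
is a monomial, where $E$ is a nonconstant polynomial in one variable with $E(0)\neq0$. We shall exhibit a nonzero $z$ at which exactly one factor vanishes, which is a contradiction.

The group $\mu_\infty$ of roots of unity is divisible. So there is a homomorphism $\rho:\overline{\mathbf Q}^*\to\mu_\infty$ which is the identity on $\mu_\infty$ and has $\rho(\beta)=1$. Let $w$ be the largest order of $\rho(\xi)$, for $\xi$ a root of $E$. Among the roots attaining $w$, choose $\xi$ so that $\beta^c\xi$ is not a root for any integer $c>0$.

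Choose $i$ with $a_i$ maximal and, subject to this, with $b_i$ minimal. As $z$ runs through the solutions of $\beta^{b_i}z^{a_i}=\xi$, its image $\rho(z)$ runs through all the $a_i$-th roots of $\rho(\xi)$. We may therefore choose a solution for which $\rho(z)$ has order $a_iw$.

The $i$-th factor vanishes at this $z$. If $a_j<a_i$, then $\rho(\beta^{b_j}z^{a_j})$ has order at least $a_iw/a_j>w$, so the $j$-th factor does not vanish. If $a_j=a_i$ and $j\neq i$, then $\beta^{b_j}z^{a_j}=\beta^{b_j-b_i}\xi$ with $b_j>b_i$, and this is not a root of $E$ either. ∎

*Proof of Corollary 1.* We run the proof of Theorem 3 with all $u_i=u$, taking for $\Sigma$ the set of solutions with distinct indices. By hypothesis we may take $q=1$, so all the $U_i$ are equal. A subspace $\Lambda$ of positive dimension would yield (11) with distinct pairs $(a_i,b_i)$, contrary to Lemma 4. Hence $\Sigma$ is finite.

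The last assertion follows on applying this to every number of terms up to $s$, since $u(n)\ne0$ for large $n$ by Lemma 1. ∎

*Proof of Corollary 2.* A minimally dependent tuple satisfies a relation in which all the exponents are nonzero. By Theorem 3, its indices lie in one of finitely many families. Each family has at most $\lfloor s/2\rfloor$ parameters, and each parameter takes at most $N$ values in the given range. This proves the second bound.

Every dependent tuple contains a minimally dependent one, of some length $j\geq1$. So the number of dependent tuples is $\ll\sum_{j=1}^sN^{\lfloor j/2\rfloor+s-j}\ll N^{s-1}$. ∎

**Final remarks.** (a) Theorem 3 does not extend as it stands to recurrences with multiple roots. For $n=2^b$ we have $2^n-n=2^b(2^{n-b}-1)$, and the points $(2^b,2^b-b)$ do not lie on finitely many lines.

(b) The proofs are ineffective: they give no bound for the exceptional indices in Corollary 1. We have also not decided whether the condition on torsion in that corollary can be dropped. By Theorem 3, this is now a question about identities alone.
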